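\documentclass{article}
\usepackage{amsmath,amssymb,times,tikz}
\newcommand{\eb}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title{\Large\bf A Short Invariance Proof for the Extended Bracket,\\
in Its Strongest Valid Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{\centering Abstract}

{\em Kauffman's extended bracket is a state sum whose values are linear
combinations of virtual graphs. Its invariance theorem is false as originally
stated. We amend one point of the definition and prove invariance by numbering
the regions of a disc, with no analysis of state reductions. We then show that
the amendment is forced. Whatever order and weights are used to reduce the
states, every torsion-free linear image of the state sum that satisfies the
theorem is determined by the arrow polynomial.}
\bigbreak

\noindent {\bf Keywords}: virtual knot, extended bracket, arrow polynomial,
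virtual graph, Alexander numbering

\noindent {\bf Mathematics Subject Classification 2020}: 57K12, 57K14

\section{Introduction}

When a crossing of an oriented diagram is smoothed against the orientation, two
cusps appear. The extended bracket $\eb{K}$ of \cite{EB} cancels cusps where it
can, remembers how the survivors are paired, and records the result as a virtual
graph. The main theorem of that paper, its Theorem 4, asserts that $\eb{K}$ is a
regular isotopy invariant with the usual framing behaviour.
\bigbreak

{\it We do not prove that theorem as printed, because it is false.} A gap and a
counterexample were found by B.~O'Connor in 2012, as reported by Chmutov
\cite{Ch}. We give a short proof of a corrected theorem, and we prove that no
correction of the reduction rules can give more. The correction is easy to state.
Where \cite{EB} averages over the pairings of surviving cusps that its algorithm
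reaches, we average over {\it all} reduced graphs with the same state loops. The
statement of the theorem and the module of values stay the same.
\bigbreak

Section 2 fixes notation for graphs and their loops, and Section 3 recalls the
state sum. Section 4 contains the invariance proof (Theorem 1). It rests on one
observation: in the disc of a Reidemeister move, the signed number of cusps on a
state arc depends only on the ends of the arc. This treats all moves and all
orientations together.
\bigbreak

The corrected invariant is equivalent to the arrow polynomial, whose invariance
is known \cite{EB,DK,Miy}. So the contribution of Section 4 is the proof. The
arguments in \cite{EB,DK} expand the oriented moves one at a time and reduce the
resulting states. The closest earlier argument, and the simplest we know, is
Miller's \cite{Mil}. He places the link in a thickened surface, applies to its
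skein class a functional built from intersection numbers, checks stabilization,
and identifies the intersection numbers with cusp counts. N.~Kamada \cite{Kam} and
Chrisman and Todd \cite{CT} obtain the polynomial from a cut system or an extra
link component, either of which makes the whole diagram Alexander numerable. The
idea of reducing to the ordinary bracket in this way belongs to these authors. Our
simplification is to number only the disc of the move. No surface, cut system or
extra component is then needed, and there is no second definition to compare with
the first.
\bigbreak

Section 5 gives a four-crossing counterexample to the printed theorem. We know
O'Connor's example only from the abstract \cite{Ch}, which does not describe it,
so the two may coincide. Section 6 proves the converse of Theorem 1, which we have
not found in the literature. Sections 5 and 6 are not used in the invariance
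proof. Section 7 lists some consequences.

\section{Virtual Graphs and Their Loops}

All diagrams are oriented. Virtual diagrams are equivalent under the Reidemeister
moves, each performed in a disc free of virtual crossings, and the detour move,
which redraws an arc that meets only virtual crossings \cite{VKT}. Put
$$R=\mathbb{Q}[A,A^{-1}],\qquad d=-A^2-A^{-2}.$$
A function from diagrams to an $R$-module is a {\it framed invariant} if it is
unchanged by detours and by the second and third Reidemeister moves, and is
multiplied by $-A^{\pm3}$ when a curl of sign $\pm$ is added. Theorem 4 of
\cite{EB} asserts that $\eb{K}$ is a framed invariant.
\bigbreak

A {\it graph} is a virtual diagram with rigid vertices in place of its classical
crossings, taken up to detours. It may contain {\it free loops}, which meet no
vertex. Turn a vertex so that its edges point upward, as in Figure 1, and write it
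as
$$(a,b;c,e),$$
where $a,b$ are the left and right inputs and $c,e$ are the left and right
outputs. We write $\delta(p,q)$ for a plain arc joining the input $p$ to the
output $q$. A product of such symbols, with repeated labels joined, determines a
graph or a fragment of one. The {\it mirror image} of a formula exchanges left and
right in every symbol.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.9,thick]
\draw[->] (-1,-1) node[below]{$a$} -- (1,1) node[above]{$e$};
\draw[->] (1,-1) node[below]{$b$} -- (-1,1) node[above]{$c$};
\node at (-.85,0){$k$};
\node at (0,.8){$k{+}1$};
\node at (0,-.8){$k{+}1$};
\node at (.95,0){$k{+}2$};
\begin{scope}[xshift=4cm]
\draw[->] (-1,-1) .. controls (-.2,0) .. (-1,1);
\draw[->] (1,-1) .. controls (.2,0) .. (1,1);
\node at (0,-1.35){$I$};
\end{scope}
\begin{scope}[xshift=8cm]
\draw[->] (-1,-1) -- (-.03,-.15);
\draw[->] (1,-1) -- (.03,-.15);
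\draw[->] (0,.15) -- (-1,1);
\draw[->] (0,.15) -- (1,1);
\node at (0,-1.35){$E$};
\end{scope}
\end{tikzpicture}
\caption{\bf Region Numbers and the Two Smoothings}
\end{figure}

Split each vertex into a {\it sink cusp} joining $a$ to $b$ and a {\it source
cusp} joining $c$ to $e$. A graph $S$ then falls into $\|S\|$ {\it loops}, free
loops included. Sinks and sources alternate along each loop.
\bigbreak

\noindent {\bf Definition.} Travel along a loop $\lambda$. Count $+1$ at a cusp
passed from its left edge to its right edge, and $-1$ at a cusp passed the other
way. The {\it index} $n(\lambda)$ is half the absolute value of the total. The
{\it type} of $S$ is the monomial
$$V(S)=\prod_\lambda K_{n(\lambda)}$$
in commuting variables $K_1,K_2,\dots$, with $K_0=1$.
\bigbreak

Call an edge {\it cancelling} if it runs from a left output to a left input, or
from a right output to a right input. These are exactly the edges whose two end
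cusps have opposite signs. A graph is {\it reduced} if it has no cancelling edge
and no free loop; the empty graph is reduced.

All cusps on a loop of a reduced graph have the same sign. A loop of index $n$
therefore consists of sinks $(x_i,y_i)$ and sources $(y_i,x_{i+1})$ for
$i\in\mathbb{Z}/n$. So the type of a reduced graph determines its loops, and
{\it the reduced graphs of a given type are obtained from one system of loops by
pairing the sinks with the sources in all possible ways.} In particular there are
finitely many of each type. Let $M$ be the free $R$-module on the reduced graphs.

\section{Review of the Extended Bracket}

Let $I$ be the oriented smoothing of a crossing. Let $E$ be the disoriented
smoothing, regarded as a vertex. Positive and negative crossings expand as
\begin{equation}\label{exp}
X_+=AI+A^{-1}E,\qquad X_-=A^{-1}I+AE .
\end{equation}
A {\it state} of a diagram $K$ is a choice of $I$ or $E$ at each crossing. It
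gives a graph $S$ and a weight $\langle K|S\rangle$, the product of the chosen
coefficients. The extended bracket is
\begin{equation}\label{sum}
\eb{K}=\sum_S\langle K|S\rangle\, d^{\|S\|-1}[S],
\end{equation}
where $[S]\in M$ is the outcome of a reduction procedure. In our notation, the
replacements described in Section 7 of \cite{EB} are the deletion of free loops
and the following, with their mirror images:
\begin{align*}
(x,b;x,e)&\to\delta(b,e), \tag{type 2}\\
(a,b;m,q)(m,p;c,e)&\to(a,b;c,e)\,\delta(p,q), \tag{type 3}\\
(a,b;m,r)(r,g;s,h)(m,s;c,e)&\to(a,b;c,e)\,\delta(g,h). \tag{type C}
\end{align*}
Types 2 and 3 remove the two cusps at the ends of a cancelling edge. Type C
removes four consecutive cusps with signs $-,-,+,+$. All three preserve the number
of loops and the index of each loop. Type C has precedence, and when several
replacements of type 3 are available their outcomes are averaged. Outside Section
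5 we need only the following features of this procedure.
\bigbreak

\noindent {\bf Definition.} A {\it reduction scheme} assigns to each graph $S$ an
element $[S]\in M$ so that
\begin{enumerate}
\item[(i)] $[S]$ is a rational combination of reduced graphs of type $V(S)$, with
coefficients summing to $1$;
\item[(ii)] adding a free loop to $S$ does not change $[S]$, and $[G]=G$ when $G$
is reduced.
\end{enumerate}
Kauffman's procedure is a reduction scheme. So is any variant with other
precedence rules or other rational weights.

\section{Invariance of the Corrected Bracket}

\noindent {\bf Lemma 1.} {\em Let $T$ be an oriented classical tangle diagram in a
disc. Its endpoints carry integers $h$, depending only on their positions and
orientations, with the following property. In every state of $T$, the signed cusp
count is $0$ on each closed loop and is $h(q)-h(p)$ on an arc from $p$ to $q$.}
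\bigbreak

\noindent {\bf Proof.} Use Alexander's numbering \cite{Alex}. Fix a base point on
the boundary circle. Number each region by the signed count of strands crossed on
a path to it from the base point, counting $+1$ for a step from the left of a
strand to its right. The count is independent of the path because the disc is
simply connected. Label each edge by the number $h$ of the region on its left. The
labels at the endpoints can be read along the boundary circle, so they do not
depend on the interior of $T$.

At a crossing, the two left edges have a common label $k$ and the two right edges
have label $k+1$ (Figure 1). Hence along a state curve $h$ is constant through an
oriented smoothing, and changes at a cusp by the sign of that cusp. Summing these
changes gives both claims. //
\bigbreak

\noindent {\bf Theorem 1.} {\em Let $[S]^*$ be the mean of all reduced graphs of
type $V(S)$. Then
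$$\eb{K}^*=\sum_S\langle K|S\rangle\,d^{\|S\|-1}[S]^*\ \in M$$
is a framed invariant of virtual knots and links. So is $\pi\eb{K}$, for any
reduction scheme and any $R$-linear map $\pi$ on $M$ that takes equal values on
reduced graphs of equal type.}
\bigbreak

\noindent {\bf Proof.} Both sums are images under fixed $R$-linear maps of
$${\cal A}[K]=\sum_S\langle K|S\rangle\,d^{\|S\|-1}V(S);$$
for the second this follows from (i). So it suffices to treat ${\cal A}[K]$, which
is the arrow polynomial. Detours change no weight, loop or cusp sign.

Let a Reidemeister move replace a tangle $T$ by $T'$ in a disc. Fix the smoothings
outside the disc. A state of $T$ consists of some number $j$ of closed loops,
together with arcs that join the endpoints in some matching $\mu$. By Lemma 1 the
closed loops have index $0$, and $\mu$ determines the cusp count on every arc.
Hence
$$d^{\|S\|-1}V(S)=d^{\,j}\,W(\mu),$$
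with the same function $W$ for $T$ and for $T'$. Up to the fixed weight of the
outside smoothings, these states contribute
$$\sum_\mu\langle T\rangle_\mu\,W(\mu),$$
where $\langle T\rangle_\mu$ is the coefficient of $\mu$ in the ordinary,
unoriented bracket expansion of $T$.

These coefficients behave as required by the classical calculation \cite{K87}. If
$U$ is the cup-cap tangle, then $U^2=dU$, so $(A+A^{-1}U)(A^{-1}+AU)=1$. This is
the second move. The third follows by expanding one crossing and applying the
second move twice. A curl contributes $A^{\pm1}d+A^{\mp1}=-A^{\pm3}$. //
\bigbreak

\noindent {\bf Remark.} At $A=1$ the two expansions in (\ref{exp}) agree, so
Theorem 1 also gives an invariant of flat virtual links under the second and third
moves. Multiplying by $(-A^3)^{-w(K)}$, where $w$ is the writhe, gives invariance
under the first move in both settings. For long knots, record the signed cusp
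count of the open arc by one more family of variables. The proof is unchanged.

\section{A Counterexample to the Original Statement}

There are two reduced graphs of type $K_1^2$. One is $H\sqcup H$, where
$H=(x,y;y,x)$ is the shadow of the virtual Hopf link. The other is
$$Y=(a,b;c,e)(e,c;b,a).$$
The graph $Y$ is the only reduced graph on two vertices with no edge from a vertex
to itself. So it stays distinct from the others if orientations are forgotten.

Let $L$ be the split union of two positive virtual Hopf links, with crossings
$(s,p;p,s)$ and $(q,t;t,q)$. Apply a second Reidemeister move to the edges $p$ and
$q$, placed side by side in opposite directions. The new diagram $L'$ has
crossings
$$v=(s,p';p,s),\quad u=(p,y;q',x),\quad w=(q,x;p',y),\quad v'=(q',t;t,q),$$
of signs $+,+,-,+$.
\bigbreak

\noindent {\bf Proposition 1.} {\em With the rules of \cite{EB}, the coefficient
of $Y$ is $0$ in $\eb{L}$ and $\frac14A^{-2}d$ in $\eb{L'}$.}
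\bigbreak

\noindent {\bf Proof.} The only state of $L$ with two vertices is $H\sqcup H$, and
it is already reduced. This gives the first claim.

Every state of $L$ has two loops, one from each Hopf link. In a state of $L'$
where $u$ or $w$ is smoothed with the orientation, these two loops are merged into
one, and the only other possible loop is free. Such a state does not have type
$K_1^2$. If $u$ and $w$ are both vertices, they add two cusps of opposite sign to
each loop and leave the type unchanged. So the only state of $L'$ of type $K_1^2$
is the state $S$ with four vertices. Its coefficient in (\ref{sum}) is $A^{-2}d$.

Each loop of $S$ has three cusps of one sign and one of the other, namely the cusp
from $u$. So type C never applies, and exactly one cancellation takes place on
each loop. The cancelling edges are $p,y$ on the first loop and $q',x$ on the
second. All four are sites of type 3.

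Suppose we begin with $p$. We get
$$(y,p';q',x)(q,x;p',y)(q',t;t,q),$$
with two sites of type 3. Cancelling $q'$ gives $(y,p';x,q)(q,x;p',y)=Y$, and
cancelling $x$ gives $H\sqcup H$. Beginning with $q'$ likewise gives $Y$ after
$p$, and $H\sqcup H$ after $y$. Beginning with $x$ or $y$ splits off a copy of
$H$, so the outcome is $H\sqcup H$. Therefore
$[S]=\frac34(H\sqcup H)+\frac14Y$. //
\bigbreak

\noindent {\bf Remark.} The discrepancy persists at $A=1$. The step of \cite{EB}
that fails is Reduction Lemma 1 for the special replacement B. That replacement
deletes $u$ and $w$ and turns $S$ into $H\sqcup H$, which cannot reduce to $Y$.
Giving B precedence would remove this example, but the next section shows that it
would not save the theorem.

\section{The Correction Is Forced}

\noindent {\bf Theorem 2.} {\em Fix any reduction scheme, and let $\pi$ be an
$R$-linear map from $M$ to a torsion-free $R$-module. The following are
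equivalent.
\begin{enumerate}
\item[(a)] $\pi$ takes equal values on reduced graphs of equal type.
\item[(b)] $\pi\eb{K}$ is a framed invariant of virtual links.
\item[(c)] $\pi\eb{K}$ is a framed invariant of virtual knots.
\end{enumerate}}
\bigbreak

Theorem 1 shows that (a) implies (b), and (b) includes (c). For the rest of this
section assume (c). For a nonempty graph put
$$f(S)=d^{\|S\|-1}\pi[S].$$
Extend $f$ by (\ref{exp}) to diagrams having both vertices and crossings, so that
$f(K)=\pi\eb{K}$ on link diagrams. By (ii), an extra free loop multiplies $f$ by
$d$. For linear combinations of fragments, write $F\approx F'$ if $f$ agrees on
them however they are closed up to graphs.

Let $E_1$ and $E_2$ be three upward strands with a vertex on the left pair and on
the right pair respectively. Products denote stacking. Thus type C is the
replacement $E_1E_2E_1\to E_1$. The next lemma derives graph relations from the
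Reidemeister moves, in the manner of Kauffman and Vogel \cite{KV}.
\bigbreak

\noindent {\bf Lemma 2.} {\em The following relations and their mirror images
hold:}
\begin{align}
(x,b;x,e)&\approx\delta(b,e),\label{kink}\\
(p,y;q',x)(q,x;p',y)&\approx\delta(p,p')\,\delta(q,q'),\label{B}\\
E^2&\approx dE,\label{A}\\
E_1E_2E_1-E_1&\approx E_2E_1E_2-E_2.\label{hecke}
\end{align}

\noindent {\bf Proof.} We first show that $f$ respects a Reidemeister move, with
the framing factor for the first move, whatever lies outside its disc. By
(\ref{exp}),
$$(A^2-A^{-2})I=AX_+-A^{-1}X_-,\qquad E=AX_+-A^2I.$$
If a link diagram has several components, use detours outside the disc to bring
arcs of two of them into the position $I$. Replacing $I$ by $X_\pm$ lowers the
number of components. The first identity and the absence of torsion therefore give
the claim for links, by induction from (c). The second identity then allows
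vertices outside the disc, by induction on their number.

Now expand the moves. A positive curl gives
$$Ad\,\delta(b,e)+A^{-1}(x,b;x,e)\approx-A^3\delta(b,e),$$
which is (\ref{kink}). The second move on oppositely directed strands expands into
the left side of (\ref{B}) and three other terms. By (\ref{kink}), those three sum
to $(d+A^2+A^{-2})\,\delta(p,q')\delta(q,p')=0$. This proves (\ref{B}). The second
move on parallel strands gives $(A+A^{-1}E)(A^{-1}+AE)\approx1$, which is
(\ref{A}). Finally, by (\ref{A}), the positive braid $\sigma_1\sigma_2\sigma_1$
expands to
$$A^3+A(E_1+E_2)+A^{-1}(E_1E_2+E_2E_1)+A^{-3}(E_1E_2E_1-E_1).$$
Comparison with $\sigma_2\sigma_1\sigma_2$ gives (\ref{hecke}). The mirror images
are proved in the same way. //
\bigbreak

\noindent {\bf Lemma 3.} {\em $E_1E_2E_1\approx E_1$ and $E_2E_1E_2\approx E_2$.}
\bigbreak

\noindent {\bf Proof.} Let $\alpha=E_1E_2E_1-E_1$. By (\ref{A}) and (\ref{hecke})
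we have $E_1\alpha\approx d\alpha\approx E_2\alpha$. Hence for $k\ge0$
$$(E_1E_2)^{k+1}E_1-(E_1E_2)^kE_1=(E_1E_2)^k\alpha\approx d^{2k}\alpha .$$
Fix a closure, and let $S_k$ be the graph it makes from $(E_1E_2)^kE_1$. The $S_k$
are related by replacements of type C, so they have the same type and the same
number of loops. Put $z=\pi([S_1]-[S_0])$. Cancelling a common power of $d$ gives
$$d^{2k}z=\pi([S_{k+1}]-[S_k])\qquad(k\ge0).$$
By (i), the right sides all lie in one finite-dimensional space over $\mathbb{Q}$,
spanned by the images of the reduced graphs of this type. So a nonzero polynomial
in $d^2$ annihilates $z$, and therefore $z=0$. Thus $\alpha\approx0$, and
(\ref{hecke}) gives the second relation. //
\bigbreak

\noindent {\bf Proof of Theorem 2.} Apply in turn (\ref{B}), Lemma 3 and the
mirror image of (\ref{kink}):
\begin{align*}
(a,b;m,q)(m,p;c,e)&\approx(a,b;m,r)(r,y;s,x)(m,s;c,e)(p,x;q,y)\\
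&\approx(a,b;c,e)(p,x;q,x)\\
&\approx(a,b;c,e)\,\delta(p,q).
\end{align*}
So $f$ is unchanged by every replacement of type 3, the mirror image following by
symmetry. (Kauffman observes in \cite{EB}, at his Figure 26, that types 2, B and C
force type 3.) Now take the fragment
$$(a,b;m,r)(m,b';c,e)(a',r;c',e').$$
It has two sites of type 3. Cancelling $m$, or instead cancelling $r$, gives the
two sides of
\begin{equation}\label{swap}
(a,b;c,e)(a',b';c',e')\approx(a,b;c',e')(a',b';c,e).
\end{equation}
Thus $f$ is unchanged when two vertices exchange their source cusps.

Let $G$ and $G'$ be nonempty reduced graphs of the same type. By Section 2 they
differ by a permutation of source cusps, which is a product of such exchanges.
Hence $f(G)=f(G')$. They have equally many loops, and $[G]=G$ and $[G']=G'$ by
(ii). Cancelling the power of $d$ gives $\pi(G)=\pi(G')$. The empty graph is alone
in its type, so (a) holds. //
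\bigbreak

\noindent {\bf Corollary.} {\em No reduction scheme makes $\eb{K}$ a framed
invariant, even for knots alone, and even if the orientations of the graphs are
forgotten.}
\bigbreak

\noindent {\bf Proof.} Let $\pi$ be the identity, or the map that forgets
orientations. It separates $H\sqcup H$ from $Y$, so (a) fails. //
\bigbreak

\noindent {\bf Remark.} If a vertex is drawn as a doubled edge from its sink to
its source, then (\ref{swap}) resembles the saddle relation for doubled edges in
$\mathfrak{gl}_2$ webs; see \cite{QW}. In a virtual diagram any two doubled edges
can be brought together, which is why the whole pairing is lost.

\section{Discussion}

The invariants $\eb{K}^*$ and ${\cal A}[K]$ determine each other, since the means
belonging to different types are linearly independent. By Theorem 2 they determine
every torsion-free linear image of the extended bracket that is a framed
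invariant. Section 9 of \cite{EB} conjectures that the extended bracket detects
some knot with trivial normalized arrow polynomial. No such image can do this.
\bigbreak

The estimates for virtual crossing number and genus in Sections 8 and 10 of
\cite{EB} treat individual graphs as invariants of the link. Their proofs
therefore need to be replaced, and we have not settled the estimates themselves.
The bounds that Dye and Kauffman derive from the arrow polynomial \cite{DK} are
unaffected.
\bigbreak

Theorem 2 concerns only state sums of the form (\ref{sum}) that satisfy (i) and
(ii). It leaves room for other invariants with values in graphs, such as the
$sl(3)$ bracket of Kauffman and Manturov \cite{KM}. It would be interesting to
find an easily computed one that refines the arrow polynomial by giving up
condition (i).

\end{document}
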